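\documentclass[11pt,a4paper]{amsart}
\usepackage{fullpage,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Einf}{\ensuremath{\mathcal{E}_\infty}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\tP}{\widetilde{\mathbb{P}}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\kO}{k\mathrm{O}}
\newcommand{\kU}{k\mathrm{U}}
\newcommand{\KO}{K\mathrm{O}}
\newcommand{\KU}{K\mathrm{U}}
\newcommand{\MU}{M\mathrm{U}}
\newcommand{\MString}{M\mathrm{String}}
\newcommand{\tmf}{\mathrm{tmf}}
\newcommand{\Mjc}{Mj^{\mathrm{c}}}
\newcommand{\Xc}{X^{\mathrm{c}}}
\DeclareMathOperator{\Map}{Map}
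\DeclareMathOperator{\tr}{tr}

\title[Local splittings of $\mathcal{E}_\infty$ ring spectra]
{Local splittings of $\mathcal{E}_\infty$ ring spectra built with
elements of Hopf invariant~$1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On the evidence of splittings in homology, Baker conjectured that his
\Einf{} Thom spectra $Mj_2$, $\Mjc$ and $Mj_3$ are wedges of module
spectra over $\kO$, $\kU$ and $\tmf$. We prove that this holds, with
strict modules and explicit summands, after localisation at any Morava
$K$-theory $K(n)$ with $n\geq1$, and that the localised orientations have
sections. It follows that at the prime~$2$ the string orientation
$\MString\to\tmf$ has a $K(2)$-local section.

We also show that the localisation is necessary: all three cases of the
original conjecture are false, and attaching finitely many further
\Einf{} cells cannot repair them.
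\end{abstract}

\maketitle

\section*{Introduction}

Baker~\cite{Ba} studied the $2$-local \Einf{} ring spectra $Mj_1$, $Mj_2$,
$Mj_3$ which are freely generated, relative to the unit, by the first few
cells of $H\Z$, $\kO$, $\tmf$, together with a companion $\Mjc$ for~$\kU$.
His main result is that $H_*(Mj_r)$ has the form
$\mathcal{A}_*\square_{\mathcal{A}(r-1)_*}P_*$ and contains
$\mathcal{A}_*\square_{\mathcal{A}(r-1)_*}\F_2$ as a retract. For $r=1$
there is a corresponding splitting of spectra, due to
Steinberger~\cite{St}. Conjecture~6.1 of~\cite{Ba} predicts that $Mj$ is a
wedge of $F$-module spectra whenever $(Mj,F)$ is one of the pairs
\[
(Mj_2,\kO),\qquad(\Mjc,\kU),\qquad(Mj_3,\tmf).
\]

We obtain splittings of spectra at every chromatic height. For each pair
and every $n\geq1$, Theorem~\ref{thm:main} gives equivalences
\[
L_{K(n)}Mj\simeq L_{K(n)}(F\wedge Mj)
\simeq L_{K(n)}\bigvee_{m\geq0}F\wedge D_mY,
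\]
where the $D_mY$ are the extended powers of a complex with three or four
cells, and it gives a section of $L_{K(n)}Mj\to L_{K(n)}F$. We deduce that
the Ando--Hopkins--Rezk orientation $\MString\to\tmf$ has a $K(2)$-local
section (Theorem~\ref{thm:string}). These results rest on a necessary and
sufficient condition, valid at all primes and heights, for a $K(n)$-local
\Einf{} ring spectrum with even Morava $K$-theory to receive a unital map
from $E_n^{hG}$ with $G$ finite (Theorem~\ref{thm:criterion}).

Without localisation the conjecture is false in all three cases.
Theorem~\ref{thm:nogo} shows that an \Einf{} ring spectrum with finitely
many \Einf{} cells and non-zero $K(1)$-homology never receives a unital
map from $\kO$, $\kU$ or $\tmf$.

The closest earlier results known to us are these.
Devalapurkar~\cite{D1} showed that $Mj_3\to\tmf$ and $\MString\to\tmf$ are
surjective on homotopy groups, settling \cite[conjecture~6.2]{Ba}, and
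in~\cite{D2} he derived a section of the string orientation from several
unproved hypotheses. Laures and Schuster~\cite{LS} split the $K(2)$-local
$\MString$ after smashing with Ravenel's spectrum $T(2)$. Tokic~\cite{To}
constructed a section of the $K(2)$-local string orientation after a
Galois extension of the sphere of degree~$96$, and raised the problem of
descending it. At height~$1$ our splittings resemble those of
Hopkins~\cite{Ho} and Laures~\cite{La}.

From these authors we borrow the practice of recognising an equivalence on
the invariants of a cofree module over a subgroup of the stabiliser group.
We also depend on the Galois theory of rings~\cite{CHR}, and on the
cofreeness theorem of Burklund, Schlank and Yuan~\cite{BSY} and
Rezk~\cite{Re2}. We use cofreeness to bound stabilisers, and then use
multiplicative norms to construct maps out of $E_n^{hG}$ without computing
any differentials.

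\bigskip
\noindent\textbf{Conventions:}
Spectra are localised at~$2$, except in Sections~\ref{sec:alg}
and~\ref{sec:unital} and in \ref{A:even}--\ref{A:power}, where the
prime~$p$ is arbitrary. A \emph{unital} spectrum or map is one
under~$S^0$. In Sections~\ref{sec:unital} and~\ref{sec:local} and in the
appendix, smash products, wedges and colimits are $K(n)$-localised. The
results we quote on Morava $E$-theory and $\tmf$ are stated in
Appendix~\ref{sec:app}.

\noindent\textbf{Notation:}
$E$ is the Morava $E$-theory of a height~$n$ formal group over $\F_q$,
$q=p^n$, which is defined over $\F_p$ and has all its automorphisms defined
over~$\F_q$. Its automorphism group is $\bS$, and
$\G=\bS\rtimes\mathrm{Gal}(\F_q/\F_p)$. The maximal ideal of $\pi_0E$
is~$\fm$. We call $Z$ \emph{even} if $K(n)_*Z$ lies in even degrees, and
write
\[
E^\vee_*Z=\pi_*L_{K(n)}(E\wedge Z),\qquad \K(Z)=E^\vee_0Z/\fm.
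\]

\section{Three \Einf{} Thom spectra}\label{sec:thom}

For a unital spectrum $X$, let $\tP X$ be the reduced free \Einf{} ring
spectrum, so that \Einf{} morphisms out of $\tP X$ correspond to unital
maps out of~$X$. Put $Y=X/S^0$ and $D_mY=(Y^{\wedge m})_{h\Sigma_m}$. A
unital map from $X$ to an \Einf{} ring spectrum $T$ splits the $T$-module
$T\wedge X$ as $T\vee(T\wedge Y)$. Then $T\wedge\tP X$ is the free \Einf{}
$T$-algebra on $T\wedge Y$, that is,
\begin{equation}\label{eq:thom}
T\wedge\tP X\simeq\bigvee_{m\geq0}T\wedge D_mY.
\end{equation}

The spectra $Mj_2$, $\Mjc$, $Mj_3$ are obtained by applying $\tP$ to the
Thom spectra
\begin{gather*}
X_2=S^0\cup_\nu e^4\cup_\eta e^6\cup_2e^7,\qquad
\Xc=(S^0\cup_\eta e^2)\cup_\nu e^4\cup_\eta e^6\cup_2e^7,\\
X_3=S^0\cup_\sigma e^8\cup_\nu e^{12}\cup_\eta e^{14}\cup_2e^{15}
\end{gather*}
over $B\mathrm{Spin}^{[7]}$, $S^2\vee B\mathrm{Spin}^{[7]}$ and
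$B\mathrm{String}^{[15]}$. This is \cite[proposition~2.1]{Ba}, whose proof
applies to $\Mjc$ using the homology given in \cite[section~5.1]{Ba}. They
have \Einf{} orientations with targets $\kO$, $\kU$, $\tmf$.

\begin{lem}\label{lem:even}
The groups $K(1)_*X_2$, $K(1)_*\Xc$, $K(1)_*X_3$ and $K(2)_*X_3$ lie in
even degrees. The spectra $Mj_2$ and $\Mjc$ are $K(n)$-acyclic for
$n\geq2$, and $Mj_3$ is $K(n)$-acyclic for $n\geq3$.
\end{lem}
\begin{proof}
Each complex has a single cell of odd dimension, and the coaction on its
homology class is
\begin{align*}
\psi x_7&=1\otimes x_7+\zeta_1\otimes x_6+\zeta_2\otimes x_4
          +\zeta_3\otimes1,\\
\psi x_{15}&=1\otimes x_{15}+\zeta_1\otimes x_{14}+\zeta_2\otimes x_{12}
          +\zeta_3\otimes x_8+\zeta_4\otimes1.
\end{align*}
The first Atiyah--Hirzebruch differential for $K(n)$ is the Milnor
primitive dual to $\zeta_{n+1}$. In the four cases listed it is non-zero
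on the odd class. When $n=2$ it sends $x_7$ to the unit, and when $n=3$ it
sends $x_{15}$ to the unit, so the corresponding ring spectra are acyclic.
Finally, a $K(n)$-acyclic \Einf{} ring spectrum is $K(n+1)$-acyclic by
Hahn's theorem~\cite{Ha}.
\end{proof}

By \cite[theorem~2.3]{Ba}, $H_*(Mj_3)\to H_*(\tmf)$ is onto, and is
bijective in degrees at most~$15$. Hence $Mj_3\to\tmf$ is an isomorphism
on $\pi_i$ and $\MU_i$ for $i\leq15$. Both rational homotopy rings are
polynomial on generators of degrees $8$ and~$12$, so we may identify
\[
\pi_*(Mj_3)\otimes\Q=\pi_*(\tmf)\otimes\Q=\Q[c_4,c_6].
\]
As usual $\Delta=(c_4^3-c_6^2)/1728$.

\begin{lem}\label{lem:curve}
Let $f\colon Mj_3\to B$ be a map of homotopy commutative ring spectra,
where $B$ is complex oriented and $\pi_*B$ is torsion free. Then $f_*c_4$
and $f_*\Delta$ lie in $\pi_*B$, and
\[
f_*c_4\equiv v_1^4\bmod2,\qquad f_*\Delta\equiv v_2^4\bmod(2,v_1).
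\]
\end{lem}
\begin{proof}
The Weierstrass coefficients $a_1,a_2,a_3,a_4,a_6\in\MU_*(\tmf)$
of~\ref{A:tmf}(a) have degrees at most~$12$, so they lift uniquely to
$\MU_*(Mj_3)$. The $2$-series of a Weierstrass curve is
\[
2z-a_1z^2-2a_2z^3+(a_1a_2-7a_3)z^4+\cdots,
\]
so $v_1\equiv a_1\bmod2$ and $v_2\equiv a_3\bmod(2,a_1)$. These
congruences have degree at most~$6$, hence they also hold in
$\MU_*(Mj_3)$. In $\MU_*(Mj_3)\otimes\Q=\MU_*(\tmf)\otimes\Q$, the
Hurewicz images of $c_4$ and $\Delta$ are the usual integral polynomials
in the~$a_i$. These polynomials satisfy $c_4\equiv a_1^4\bmod2$ and
$\Delta\equiv a_3^4\bmod(2,a_1)$. Now apply the ring homomorphism
$\MU_*(Mj_3)\to\pi_*B$ defined by $f$ and the complex orientation.
\end{proof}

\section{Some invariant theory}\label{sec:alg}

The arguments in this section are of a familiar kind, compare~\cite{CHR}.
Let a profinite group $\Gamma$ act continuously on a discrete commutative
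$\F_p$-algebra~$A$. A \emph{point} of $A$ is a ring homomorphism
$x\colon A\to\Bbbk$ to an algebraically closed field, and its
\emph{stabiliser} is $\Gamma_x=\{g\in\Gamma:x\circ g=x\}$. For a closed
subgroup $H$, every point of $A^H$ extends to $A$, and two points
$x,x'\colon A\to\Bbbk$ agree on $A^H$ exactly when $x'=xh$ for some
$h\in H$. For finite groups see \cite[chapter~V, \S2]{Bo}; the profinite
case follows by compactness.

A \emph{partition of unity} on a finite $\Gamma$-set $\Omega$ is an
equivariant function $b\colon\Omega\to A$ with $\sum_\omega b(\omega)=1$.

\begin{lem}\label{lem:partition}
Let $H\leq\Gamma$ be open. If every stabiliser $\Gamma_x$ has an orbit in
$\Gamma/H$ of cardinality prime to~$p$, then there is a partition of unity
on $\Gamma/H$.
\end{lem}
\begin{proof}
The image of the trace $\tr\colon A^H\to A^\Gamma$ is an ideal. If it is
proper, then $x\circ\tr=0$ for some point $x$ of~$A$. On replacing $x$ by
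a translate we may assume that $\Gamma_xH/H$ has cardinality prime to~$p$.
Now $x\circ\tr$ is the sum over $gH\in\Gamma/H$ of the ring homomorphisms
$xg|_{A^H}$, and $xg|_{A^H}=x|_{A^H}$ exactly when $g\in\Gamma_xH$. So
$x|_{A^H}$ occurs with non-zero coefficient, contradicting the linear
independence of characters. Hence $\tr(a)=1$ for some $a\in A^H$, and we
put $b(gH)=ga$.
\end{proof}

\begin{cor}\label{cor:acyclic}
If all stabilisers are trivial, then $H^s(\Gamma;M)=0$ for $s>0$ and every
discrete $A$-module $M$ with a continuous semilinear action of~$\Gamma$.
\end{cor}
\begin{proof}
For $V$ open and normal there is an $a\in A^V$ of trace~$1$. The identity
of the $\Gamma/V$-module $M^V$ is the trace of multiplication by $a$, so
$H^s(\Gamma/V;M^V)=0$. Take the colimit over~$V$.
\end{proof}

\begin{lem}\label{lem:socle}
Let $\Pi$ be a pro-$p$ group and $\phi\colon M\to M'$ a homomorphism of
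discrete $\F_p[\Pi]$-modules, where $H^1(\Pi;M)=0$. If $\phi$ is bijective
on $\Pi$-invariants then it is bijective.
\end{lem}
\begin{proof}
A non-zero discrete $\F_p[\Pi]$-module has non-zero invariants, so
$\ker\phi=0$. The long exact cohomology sequence now shows that the
cokernel has no non-zero invariants either.
\end{proof}

\section{Unital maps from homotopy fixed point spectra}\label{sec:unital}

Let $R$ be an even $K(n)$-local \Einf{} ring spectrum, so that $\G$ acts
continuously on the discrete commutative ring $A=\K(R)$. Let $G\leq\G$ be
finite and put $T=E^{hG}$. Consider the following condition.
\begin{itemize}
\item[$(*)$] For every point $x$ of $A$, every pro-$p$ subgroup of $\G_x$
is conjugate in $\G$ to a subgroup of~$G$.
\end{itemize}

\begin{thm}\label{thm:criterion}
There is a unital map $E^{hG}\to R$ if and only if $(*)$ holds.
\end{thm}

Choose open normal pro-$p$ subgroups $U_1\supseteq U_2\supseteq\cdots$ of
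$\G$ with trivial intersection and $U_1\cap G=1$. Let $\Omega_i=\G/U_iG$,
with base point $\omega_0$, and let $T_i=T(\Omega_i)$ as
in~\ref{A:galois}. Then $T$ is the colimit of the $T_i$, and
$\K(T_i)=\Map(\Omega_i,\F_q)$.

A unital map $T_i\to R$ determines a partition of unity on~$\Omega_i$. We
begin by showing that every partition of unity arises in this way once it
has been raised to a suitable power of~$p$.

\begin{lem}\label{lem:realise}
Assume $(*)$, and let $P$ be a Sylow $p$-subgroup of~$G$. For every
partition of unity $b$ on $\Omega_i$ there is a unital map
$s\colon T_i\to R$ such that
\[
s_*(\chi)=\sum_{\omega\in\Omega_i}\chi(\omega)\,b(\omega)^{|P|}
\qquad(\chi\in\K(T_i)).
\]
\end{lem}
\begin{proof}
Write $U=U_i$. It is normal and meets $G$ trivially, so by $(*)$ it meets
every stabiliser trivially. By Corollary~\ref{cor:acyclic}, the modules
$\fm^rE_t^\vee R/\fm^{r+1}E_t^\vee R$ have no higher $U$-cohomology. The
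same therefore holds for the modules $E_t^\vee R/\fm^r$, and their
invariants form a tower of surjections. In the limit,
$H^s_c(U;E_t^\vee R)=0$ for $s>0$ and $(E_0^\vee R)^U\to A^U$ is onto.

Put $R'=E^{hU}\wedge R$. By Shapiro's lemma the spectral sequence
of~\ref{A:even} for $R'$ collapses, giving $\pi_0R'=(E_0^\vee R)^U$. So we
can choose $a\in\pi_0R'$ mapping to $b(\omega_0)\in A^{UG}$.

The group $P$ acts on $R'$ by \Einf{} morphisms, and
$(R')^{hP}\simeq T(\Omega')\wedge R$ where $\Omega'=\G/UP$. Consider the
$P$-equivariant composite
\[
S^0\simeq\bigwedge_{h\in P}S^0\xrightarrow{\;\wedge a\;}
\bigwedge_{h\in P}R'\longrightarrow R',
\]
where $P$ permutes the factors and the last map is the \Einf{} morphism
which is $h$ on the factor indexed by~$h$. It defines the norm
$z\in\pi_0(T(\Omega')\wedge R)$, whose image in $\pi_0R'$ is
$\prod_{h\in P}ha$. The Hurewicz image of $z$ in $\Map(\Omega',A)$ is an
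equivariant function whose value at the base point is
$\prod_hhb(\omega_0)=b(\omega_0)^{|P|}$. So it is the pullback of
$b^{|P|}$ along $\Omega'\to\Omega_i$. It follows that the composite
\[
T_i\longrightarrow T(\Omega')\xrightarrow{\;\cdot z\;}T(\Omega')\wedge R
\xrightarrow{\;\tr\wedge1\;}R
\]
induces $\chi\mapsto[G:P]\sum_\omega\chi(\omega)b(\omega)^{|P|}$.

In characteristic~$p$ we have $\sum_\omega b(\omega)^{|P|}=1$. So this
composite sends the unit to an element $e\in\pi_0R$ with Hurewicz image
$[G:P]\in\F_p^\times$. Multiplication by $e$ is bijective on $\K(R)$,
hence $e$ is invertible. Multiplying the composite by $e^{-1}$ gives~$s$.
\end{proof}

To pass to the colimit we need a Mittag-Leffler property.

\begin{lem}\label{lem:extend}
Assume $(*)$. Then every $T_l$ admits a unital map to~$R$. Moreover, for
each $i$ there is an $i'\geq i$ such that, for every map
$s\colon T_{i'}\to R$, the restriction of $s$ to $T_i$ extends to~$T$.
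\end{lem}
\begin{proof}
A Sylow pro-$p$ subgroup of $\G_x$ fixes a point of $\Omega_l$, and the
$\G_x$-orbit of that point has cardinality prime to~$p$. So
Lemmas~\ref{lem:partition} and~\ref{lem:realise} give unital maps
$t_l\colon T_l\to R$.

For each subgroup $I\leq G$, the images of the fixed sets $\Omega_l^I$ in
the finite set $\Omega_i$ decrease with~$l$. Choose $i'$ so that, for
all~$I$, these images are constant for $l\geq i'$. Given $l\geq i'$ there
is then a $G$-map $\rho\colon\Omega_{i'}\to\Omega_l$ over $\Omega_i$: send
an orbit representative with isotropy group $I$ to a point of $\Omega_l^I$
having the same image in~$\Omega_i$. As $U_l$ acts trivially on both sets,
$\rho$ is $U_lG$-equivariant. Therefore
\[
\Omega_l\times\Omega_{i'}\to\Omega_l;\qquad
(g\omega_0,\omega)\mapsto g\rho(g^{-1}\omega)
\]
is a well defined $\G$-map, and its composite with $\Omega_l\to\Omega_i$
is the projection $\Omega_l\times\Omega_{i'}\to\Omega_{i'}\to\Omega_i$. It
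induces the first map in
\[
T_l\longrightarrow T_l\wedge T_{i'}\xrightarrow{\;t_l\wedge s\;}
R\wedge R\longrightarrow R.
\]
Since $t_l$ is unital, this composite agrees with $s$ on~$T_i$.

Take $l\geq(i+1)'$, restrict the new map to $T_{(i+1)'}$, and repeat the
construction with $i+1$ in place of~$i$. Continuing in this way we obtain
compatible homotopy classes of maps from $T_i,T_{i+1},\ldots$ to~$R$. By
the Milnor sequence they come from a map $T\to R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
If $(*)$ holds, apply Lemma~\ref{lem:extend}. Conversely, let
$s\colon T\to R$ be unital and let $x$ be a point of~$A$. Write
$\chi_\omega$ for the characteristic function of $\omega\in\Omega_i$. The
function $\omega\mapsto x(s_*\chi_\omega)$ is constant on $\G_x$-orbits
and has sum~$1$. So a pro-$p$ subgroup of $\G_x$ has a fixed point in each
$\Omega_i$, and hence in their inverse limit~$\G/G$.
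\end{proof}

Now let $X$ be an even finite unital spectrum which admits a unital map
to~$T$, and take $R=L_{K(n)}\tP X$. The $E$-module $E\wedge Y$ is a
retract of $E\wedge X$, so it is free on finitely many even generators. By
\eqref{eq:thom} and~\ref{A:power}, $R$ is even and $A$ is a graded ring
\[
A=\bigoplus_{m\geq0}A_m,\qquad
A_m=\pi_0\bigl(E\wedge_T(T\wedge D_mY)\bigr)/\fm,
\]
with $A_0=\F_q$ and each $A_m$ finite. The subgroup $G$ preserves this
grading because it acts on $E$ by $T$-algebra maps.

By a \emph{complement} to $G$ we mean an open pro-$p$ subgroup
$\Pi\leq\bS$ for which $\Pi\to\G/G$ is bijective.

\begin{thm}\label{thm:module}
For $R=L_{K(n)}\tP X$ as above, suppose that $(*)$ holds and that $G$ has
a complement~$\Pi$. Then there is an equivalence of spectra
$T\wedge R\simeq R$. Also every unital self map of $T$ is an equivalence,
and every unital map $R\to T$ has a unital section.
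\end{thm}
\begin{proof}
The $\Pi$-module $\K(T)$ consists of the locally constant functions
$\Pi\to\F_q$. It is coinduced and its invariants are the constants. So a
unital self map of $T$ is an equivalence by Lemma~\ref{lem:socle}, and the
last assertion follows from Theorem~\ref{thm:criterion}.

For the first assertion we may take $U_1\leq\Pi$. As $\Pi$ acts freely on
$\G/G$, condition $(*)$ shows that it meets every stabiliser $\G_x$
trivially.

\smallskip
\emph{Step 1: the invariants.}
The $\Pi$-module $\K(T\wedge R)$ of locally constant functions $\Pi\to A$
is also coinduced. Its invariants are the functions
$\gamma\mapsto\gamma a$, which we identify with elements $a\in A$ by
evaluating at~$1$. This evaluation is induced by
$E\wedge(T\wedge R)\to E\wedge_T(T\wedge R)$, so it identifies the
invariants of the summand $\K(T\wedge D_mY)$ with~$A_m$.

For a unital map $s\colon T\to R$, let $\widehat{s}\colon T\wedge R\to R$
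be $s\wedge1$ followed by the product. On invariants it induces an
$\F_q$-linear map $\theta_s\colon A\to A^\Pi$, given by
\begin{equation}\label{eq:theta}
\theta_s(a)=\sum_{\gamma\in\Pi/U_i}s_*(\chi_{\gamma\omega_0})\cdot\gamma a
\qquad(a\in A^{U_i}).
\end{equation}
In particular $\theta_s(a)=a$ for $a\in A^\Pi$.

\smallskip
\emph{Step 2: for each $d\geq0$ there is a unital map $s\colon T\to R$
such that}
\begin{equation}\label{eq:approx}
\theta_s(a)\equiv a\bmod A_{>d}\qquad(a\in A_{\leq d}).
\end{equation}
All congruences in this step are modulo the $G$-invariant ideal $A_{>d}$.
Choose $i$ so that $U_i$ fixes every element of the finite set
$A_{\leq d}$. Take $i'$ as in Lemma~\ref{lem:extend} and write $U=U_{i'}$.

Let $\varepsilon\colon A\to A_0=\F_q$ be the projection. Its stabiliser in
$\Pi$ is trivial, so the $\F_q$-algebra homomorphisms
$\varepsilon\gamma\colon A^U\to\F_q$, for $\gamma\in\Pi/U$, are distinct.
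The $(d+1)$-st powers of their kernels are therefore pairwise comaximal.
The Chinese Remainder Theorem gives $w\in A^U$ with $w\equiv1$ and
$\gamma w\equiv0$ for all $\gamma\in\Pi\smallsetminus U$. Since $\G=G\Pi$,
it follows that $gw\equiv1$ for $g\in GU$ and $gw\equiv0$ for all other
$g\in\G$. So the equivariant function
\[
c\colon\Omega_{i'}\to A;\qquad c(g\omega_0)=\prod_{h\in G}ghw
\]
is congruent to $\chi_{\omega_0}$. Let $b'$ be any partition of unity on
$\Omega_{i'}$, as provided by Lemma~\ref{lem:partition}. Then
\[
b=c+\Bigl(1-\sum_\omega c(\omega)\Bigr)b'
\]
is a partition of unity which is still congruent to $\chi_{\omega_0}$.
Lemmas~\ref{lem:realise} and~\ref{lem:extend} now give a unital map
$s\colon T\to R$ with $s_*(\chi)\equiv\chi(\omega_0)$ for all
$\chi\in\K(T_i)$. By \eqref{eq:theta} it satisfies~\eqref{eq:approx}.

\smallskip
\emph{Step 3: the equivalence.}
Put $d_{-1}=-1$ and $d_0=0$. Given $d_r$, choose $s_r$ satisfying
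\eqref{eq:approx} for $d=d_r$, and write $\theta_r=\theta_{s_r}$. Then
choose $d_{r+1}>d_r$ with
$\theta_r(A_{\leq d_r})\subseteq A_{\leq d_{r+1}}$. Define
\[
\Phi\colon T\wedge R\simeq\bigvee_{m\geq0}T\wedge D_mY\longrightarrow R
\]
to agree with $\widehat{s}_r$ on the summands with $d_{r-1}<m\leq d_r$,
and let $\phi\colon A\to A^\Pi$ be the map it induces on invariants. For
$a\in A_m$ we have $\phi(a)\equiv a\bmod A_{>m}$, so $\phi$ is injective.

We claim that $\phi(A_{\leq d_r})=\theta_r(A_{\leq d_r})$. This is clear
for $r=0$. If it holds for $r-1$, then
\[
\phi(A_{\leq d_{r-1}})\subseteq A^\Pi\cap A_{\leq d_r}
\subseteq\theta_r(A_{\leq d_r}),
\]
the last inclusion because $\theta_r$ is the identity on~$A^\Pi$. Hence
$\phi(A_{\leq d_r})\subseteq\theta_r(A_{\leq d_r})$. Since $\phi$ is
injective, counting dimensions gives equality.

Thus the image of $\phi$ contains $A^\Pi\cap A_{\leq d_r}$ for every~$r$,
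and $\phi$ is bijective. By Lemma~\ref{lem:socle}, $\K(\Phi)$ is
bijective, so $\Phi$ is an equivalence.
\end{proof}

\section{The $K(n)$-localisations of $Mj_2$, $\Mjc$ and $Mj_3$}
\label{sec:local}

\begin{thm}\label{thm:main}
Let $(X,F)$ be one of $(X_2,\kO)$, $(\Xc,\kU)$, $(X_3,\tmf)$, and put
$Mj=\tP X$. For every $n\geq1$ there are equivalences of spectra
\[
L_{K(n)}Mj\simeq L_{K(n)}(F\wedge Mj)\simeq
L_{K(n)}\bigvee_{m\geq0}F\wedge D_m(X/S^0),
\]
and the orientation $L_{K(n)}Mj\to L_{K(n)}F$ has a unital section.
\end{thm}

The second equivalence is~\eqref{eq:thom}. When $Mj$ is $K(n)$-acyclic so
is the $Mj$-algebra $F$, and there is nothing to prove. By
Lemma~\ref{lem:even} four cases remain, and in each of them $X$ is even
and has a unital map to~$E$. We write $R=L_{K(n)}Mj$ and $A=\K(R)$. The
next lemma will be used to check~$(*)$.

\begin{lem}\label{lem:points}
Let $x\colon A\to\Bbbk$ be a point. Then $\G_x\leq\bS$, and there is an
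\Einf{} morphism $f\colon R\to E(\Bbbk)$ such that $\G_x$ fixes every
element of $f_*(\pi_*R)$.
\end{lem}
\begin{proof}
The restriction of $x$ to $\F_q$ is injective, so $\G_x\leq\bS$. We use it
to regard $\Bbbk$ as an extension of~$\F_q$. An \Einf{} morphism
$f\colon R\to E(\Bbbk)$ is the same thing as an $E$-algebra morphism
$E\wedge R\to E(\Bbbk)$, and so induces a $\bT$-algebra homomorphism
$\lambda_f\colon E_0^\vee R\to\pi_0E(\Bbbk)$. Every $\bT$-algebra
homomorphism has this form. Indeed, $E\wedge R$ is a free \Einf{}
$E$-algebra on finitely many generators of degree~$0$, whose images may be
prescribed at will, and by~\ref{A:power} a $\bT$-algebra homomorphism is
determined by these images.

By cofreeness there is therefore an $f$ for which $\lambda_f$ reduces to
$x$ modulo~$\fm$. For $g\in\bS$ we have $\lambda_{gf}=g\lambda_fg^{-1}$,
and this reduces to $xg^{-1}$ because $g$ acts trivially on the residue
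field~$\Bbbk$. If $g\in\G_x$, the uniqueness in the cofreeness theorem
gives $\lambda_{gf}=\lambda_f$. By evenness and periodicity, $gf$ and $f$
then induce the same homomorphism $E_*^\vee R\to\pi_*E(\Bbbk)$, and hence
the same homomorphism on~$\pi_*R$.
\end{proof}

\subsection{The spectra $Mj_2$ and $\Mjc$ at height~$1$}\label{subsec:one}

Here $E=\KU^\wedge_2$, and $g\in\G=\Z_2^\times$ acts on
$\pi_{2d}E(\Bbbk)\cong W(\Bbbk)$ as multiplication by~$g^d$.

The complexes $\Xc$, $X_2$, $X_3$ contain $C_\alpha=S^0\cup_\alpha e^{2d}$
for $(\alpha,d)=(\eta,1)$, $(\nu,2)$, $(\sigma,4)$ respectively. Let $1,y$
be a basis of $\KU_0(C_\alpha)$. Up to Bott periodicity, the Hurewicz
image of $\pi_{2d}(C_\alpha)\otimes\Q$ is spanned by $y+e$ for some
$e\in\Q$. Here $e\notin\Z_{(2)}$, since the complex $e$-invariants of
$\eta,\nu,\sigma$ have even order~\cite{Ad}. A unital map
$C_\alpha\to E(\Bbbk)$ sends $y$ into $W(\Bbbk)$, so it cannot annihilate
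$y+e$. Thus the map $f$ of Lemma~\ref{lem:points} is non-zero on
$\pi_{2d}$, and $g^d=1$ for all $g\in\G_x$.

It follows that $(*)$ holds for $\Mjc$ with $G=1$, and for $Mj_2$ and
$Mj_3$ with $G=\{\pm1\}$. These groups have complements $\Z_2^\times$ and
$1+4\Z_2$, and their homotopy fixed point spectra are $L_{K(1)}\kU$ and
$L_{K(1)}\kO$. For $\Mjc$ and $Mj_2$, Theorem~\ref{thm:main} now follows
from Theorem~\ref{thm:module}.

\subsection{The spectrum $Mj_3$ at height~$2$}

Take $G=G_{48}$, so that $T=L_{K(2)}\tmf$. By~\ref{A:tmf}(c), $G$ has a
complement and every finite subgroup of $\bS$ is conjugate into~$G$. So to
apply Theorem~\ref{thm:module} we need only show that each $\G_x$ is
finite.

Let $f$ be as in Lemma~\ref{lem:points}, and write $W=W(\Bbbk)$ and
$\pi_*E(\Bbbk)=W[[u_1]][u^{\pm1}]$ with $|u|=2$. In this ring $v_2$ is a
unit, and modulo~$2$ the element $v_1$ is a unit multiple of~$u_1$. By
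Lemma~\ref{lem:curve}, $f_*\Delta$ is a unit and
\[
J=(f_*c_4)^3/f_*\Delta\in W[[u_1]]
\]
is congruent modulo~$2$ to a unit multiple of~$u_1^{12}$. Non-zero integer
multiples of $f_*c_4$ and $f_*\Delta$ lie in $f_*(\pi_*R)$, so $\G_x$
fixes $f_*\Delta$ and~$J$.

By Weierstrass preparation, the domain $W[[u_1]]$ is free of rank~$12$
over $W[[J]]$. As $\G_x$ acts by continuous $W$-algebra automorphisms
fixing $J$, it acts on $W[[u_1]]$ through a finite quotient. An element of
the kernel fixes $f_*\Delta$, so it multiplies $u$ by a $12$-th root of
unity. Since $\bS$ acts faithfully on $\pi_*E(\Bbbk)$, the group $\G_x$ is
finite.

\subsection{The spectrum $Mj_3$ at height~$1$}

Write $\KO$ for $L_{K(1)}\kO$ and put $\Pi=1+4\Z_2$. There is a unital map
$X_3\to\KO$ because $\pi_i\KO=0$ for $i=7,11,13,14$. So
Subsection~\ref{subsec:one} and Theorems~\ref{thm:criterion}
and~\ref{thm:module} give a unital map $s\colon\KO\to R$ and an
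equivalence $R\simeq\KO\wedge R$.

Let $Y=X_3/S^0$. The generators of $\pi_8\KO$ and $\pi_{12}\KO$ extend
over $Y$ and $Y/S^8$ respectively. In the Atiyah--Hirzebruch spectral
sequence for $\KU^*(Y)$, the differential $d_3$ maps $H^{12}(Y;\Z)$ onto
$H^{15}(Y;\Z)=\Z/2$, leaving $H^8(Y;\Z)$ and $2H^{12}(Y;\Z)$.
Complexification is bijective on $\pi_8$ and has image of index~$2$ on
$\pi_{12}$, so our two classes complexify to a basis. Hence
$\KO\wedge Y\simeq\KO\vee\KO$ as $\KO$-modules. By \eqref{eq:thom}
and~\ref{A:tmf}(b), both $R$ and $L_{K(1)}\tmf$ are equivalent to
$\bigvee_\N\KO$. Therefore
\[
\tmf\wedge R\simeq\bigvee_\N\KO\wedge R\simeq\bigvee_\N R\simeq R.
\]

It remains to find a section. For any wedge $Z$ of copies of $\KO$, the
Hurewicz homomorphism gives $\pi_0(Z)/2\cong\K(Z)^\Pi$. In particular
$\K(\tmf)^\Pi=\F_2[j^{-1}]$. Lemma~\ref{lem:curve}, applied to
$B=E\wedge R$, shows that $c_4$ is a unit in $E_*^\vee R$ and that
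$\Delta/c_4^3$ lies in $E_0^\vee R$. This element is $\G$-invariant
because non-zero multiples of $c_4$ and $\Delta$ are spherical. Its
reduction modulo~$2$ is thus the Hurewicz image of some $w\in\pi_0R$, and
it maps to $j^{-1}\in\K(\tmf)$.

The maps $w^is$ for $i\geq0$ define a unital map $\bigvee_\N\KO\to R$. Its
composite with the orientation is bijective on $\K(-)^\Pi$, so is an
equivalence by Lemma~\ref{lem:socle}. This provides the section and
completes the proof of Theorem~\ref{thm:main}.\qed

\section{The unlocalised spectra}\label{sec:nogo}

Let $\Omega_S(R)$ be the cotangent complex of an \Einf{} ring
spectrum~$R$, so that $R$-module maps out of it correspond to derivations.
We have $\Omega_S(\tP X)\simeq\tP X\wedge X/S^0$, see the proof of
\cite[proposition~2.4]{Ba}, and attaching an \Einf{} cell adds one cell to
the cotangent complex. So $\Omega_S(R)$ is a compact $R$-module whenever
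$R$ has finitely many \Einf{} cells. Write $L_1$ for $E(1)$-localisation.

\begin{thm}\label{thm:nogo}
Let $R$ be an \Einf{} ring spectrum such that $\Omega_S(R)$ is a compact
$R$-module and $K(1)_*R\neq0$. Then for no $m\geq1$ is there a unital map
$\MU\langle2m\rangle\to L_1R$.
\end{thm}
\begin{proof}
By~\ref{A:power} there is an \Einf{} morphism $f\colon R\to B$, where
$B=E(\Bbbk)$ has height~$1$. Thus $B$ is a $\KU$-algebra with
$\pi_*B=W[\beta^{\pm1}]$, where $W=W(\Bbbk)$. (For Baker's spectra one can
simply take $B=\KU^\wedge_2$.) Put $L=W[1/2]$.

The rationalisation $B_\Q$ is an algebra over $HL$, the rationalised
spherical Witt vectors of~$\Bbbk$. It is obtained from the free \Einf{}
$HL$-algebra on $\beta$ by inverting $\beta$, so it has a derivation
$\beta\,d/d\beta$. Composing this with $f$ gives a derivation of $R$,
classified by an $R$-module map
\[
\Omega_S(R)\longrightarrow B_\Q=
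\operatorname{hocolim}(B\xrightarrow{2}B\xrightarrow{2}\cdots).
\]
By compactness, $2^N$ times this map lifts to $B$ for some~$N$. The
resulting derivation has an underlying map of spectra
$\delta\colon R\to B$ which satisfies
\begin{equation}\label{eq:euler}
\delta_*(a)=2^Ni\,f_*(a)\qquad(a\in\pi_{2i}(R)\otimes\Q).
\end{equation}
Since $B$ is $E(1)$-local, $f$ and $\delta$ extend over $L_1R$. As
$R\to L_1R$ is a rational equivalence, \eqref{eq:euler} still holds for
the extensions.

Suppose there is a unital map $\MU\langle2m\rangle\to L_1R$. Let $\ell$ be
the canonical line bundle over $\mathbb{C}P^\infty$. The virtual bundle
\[
(1-\ell)^m=1+\sum_{i=1}^mn_i\ell^i,\qquad\sum_{i=1}^mn_i=-1,
\]
comes from a class in $\kU^{2m}(\mathbb{C}P^\infty)$, so it lifts to
$B\mathrm{U}\langle2m\rangle$. Its Thom spectrum $Z$ therefore has a
unital map $s\colon Z\to L_1R$.

Put $t=c_1(\ell)$ and $y=e^t-1$, and let $\mathcal{F}\subseteq L((t))$ be
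the field of fractions of $W[[y]]$. It is closed under $d/dt=(1+y)\,d/dy$.
Using the ordinary Thom class, the Chern character of a map $Z\to B$ is an
element of $L[[t]]$, in which the coefficient of $t^i$ records the effect
of the map on $\pi_{2i}(Z)\otimes\Q$. The $W[[y]]$-module $B^0(Z)$ is
generated by the $K$-theory Thom class, whose Chern character is
\[
\prod_{i=1}^m\Bigl(\frac{e^{it}-1}{it}\Bigr)^{n_i}
=t\prod_{i=1}^m\Bigl(\frac{(1+y)^i-1}{i}\Bigr)^{n_i}\in t\mathcal{F}.
\]
So the Chern characters of $fs$ and $\delta s$ are $tg$ and $th$ for some
$g,h\in\mathcal{F}$. By \eqref{eq:euler} we have $th=2^Nt\,d(tg)/dt$, that
is,
\[
t\,\frac{dg}{dt}=2^{-N}h-g.
\]
Since $fs$ is unital, $g=t^{-1}+\cdots$ and so $dg/dt\neq0$. Hence
$t=\log(1+y)$ lies in~$\mathcal{F}$. Thus $a(y)\log(1+y)=b(y)$ for some
non-zero $a,b\in W[[y]]$, and $b(\zeta-1)=0$ for every root of unity
$\zeta$ of $2$-power order. This is impossible, because by Weierstrass
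preparation $b$ has only finitely many zeros in the open unit disc.
\end{proof}

\begin{cor}\label{cor:false}
Let $(Mj,F)$ be one of $(Mj_2,\kO)$, $(\Mjc,\kU)$, $(Mj_3,\tmf)$. Neither
$Mj$ nor $L_1Mj$ is a retract of a wedge of $F$-module spectra, even if
modules are taken in the homotopy category, and the orientation $Mj\to F$
has no section. So all three cases of \cite[conjecture~6.1]{Ba} are false.
\end{cor}
\begin{proof}
As $Mj\to F$ is a ring map and $K(1)_*F\neq0$, Theorem~\ref{thm:nogo}
applies to~$Mj$. The string and spin orientations give a unital map
$\MU\langle6\rangle\to\MString\to F$. Hence there is no unital map
$F\to R$ for $R=Mj$ or $R=L_1Mj$. If $R$ were a retract of a wedge of
$F$-modules, then $R\to F\wedge R$ would have a left inverse, whose
restriction to $F\wedge S^0$ would be such a map. A section of the
orientation would also be one, since the orientation is bijective
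on~$\pi_0$.
\end{proof}

\begin{rem}
For $Mj_2$ the absence of a section can be seen directly. We have
$\KU\wedge X_2/S^0\simeq\KU$, so by \eqref{eq:thom},
$\KU_0(Mj_2)=\bigoplus_m\KU_0(B\Sigma_m)$. Modulo torsion this is a
polynomial ring on one generator. On the other hand $\KU_0(\kO)$ is
torsion free, and its reduction modulo~$2$ is the infinite Boolean ring of
locally constant functions $\Z_2^\times/\{\pm1\}\to\F_2$, which is not
finitely generated. So $\KU_0(Mj_2)\to\KU_0(\kO)$ is not onto.
\end{rem}

\section{Some further examples}\label{sec:examples}

\subsection{An example related to string bordism}

The freeness of $Mj_3$ lets us transfer part of Theorem~\ref{thm:main} to
other \Einf{} ring spectra, with no hypothesis on their homology.

\begin{thm}\label{thm:string}
Let $R$ be a $K(2)$-local \Einf{} ring spectrum. Then there is a unital
map $L_{K(2)}\tmf\to R$ if and only if there is a unital map $X_3\to R$.
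In that case $R$ is a retract of $L_{K(2)}(\tmf\wedge R)$, and every
unital map $R\to L_{K(2)}\tmf$ has a unital section. In particular, at the
prime~$2$ the orientation
\[
L_{K(2)}\MString\longrightarrow L_{K(2)}\tmf
\]
of Ando, Hopkins and Rezk~\cite{AHR} has a unital section.
\end{thm}
\begin{proof}
One implication follows by restricting along $X_3\to\tmf$. Conversely, a
unital map $X_3\to R$ extends to $L_{K(2)}Mj_3$, and composing with the
section of Theorem~\ref{thm:main} gives a unital map
$s\colon L_{K(2)}\tmf\to R$. The retraction is $s\wedge1$ followed by the
product of~$R$. If $r\colon R\to L_{K(2)}\tmf$ is unital, then $rs$ is an
equivalence by Theorem~\ref{thm:module}, and $s(rs)^{-1}$ is a section.
Finally, $X_3$ is the $15$-skeleton of $\MString$.
\end{proof}

\subsection{Examples related to $\kU$ and $\tmf_1(3)$}

Baker's \Einf{} cone $\Mjc/\!/w$ has finitely many \Einf{} cells and maps
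to~$\kU$. By the proof of Corollary~\ref{cor:false} it is not a wedge of
$\kU$-modules, although its homology is an extended comodule
\cite[proposition~5.1]{Ba}. In the same way, no finite \Einf{} cell
complex with an \Einf{} morphism to $F=\kO$, $\kU$, $\tmf$ or $\tmf_1(3)$
is a wedge of $F$-modules. This rules out the splitting suggested after
\cite[conjecture~6.3]{Ba}.

\section{A remaining question}

We have not decided whether $\MString\to\tmf$ has a $2$-local section.
Theorem~\ref{thm:string} shows that there is no $K(2)$-local obstruction.
Theorem~\ref{thm:nogo} does not apply to $\MString$ itself, but it shows
that a section could not factor unitally through an \Einf{} morphism
$R\to\MString$ whose source has finitely many \Einf{} cells.

\appendix
\section{On Morava $E$-theory and $\tmf$}\label{sec:app}

We collect here the known results used above.

\subsection{Even spectra}\label{A:even}

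If $Z$ is even, then $E_*^\vee Z$ is the $\fm$-adic completion of a free
$E_*$-module on even generators, and $\K(Z)$ is the degree~$0$ part of the
$2$-periodic Morava $K$-theory of~$Z$ \cite[proposition~8.4]{HS}. So on
even $K(n)$-local spectra, $\K$ detects equivalences, preserves sums and
sequential colimits, and takes smash products to tensor products
over~$\F_q$. The group $\G$ acts continuously on each discrete module
$E_t^\vee Z/\fm^r$. There is a strongly convergent spectral sequence
\[
H^s_c(\G;E_t^\vee Z)\Longrightarrow\pi_{t-s}L_{K(n)}Z,
\]
whose edge homomorphism is the Hurewicz homomorphism; see
\cite[appendix~A]{DH} and~\cite{BH}.

\subsection{Homotopy fixed points}\label{A:galois}

References are \cite{DH}, \cite[section~5.4]{Ro} and
\cite[theorem~10.9]{M2}. For $U$ open and normal in $\G$, $E^{hU}$ is a
faithful $\G/U$-Galois extension of $L_{K(n)}S^0$. The Galois
correspondence is a contravariant functor $\Omega\mapsto T(\Omega)$ from
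finite continuous $\G$-sets to $K(n)$-local \Einf{} ring spectra. It takes
products to smash products and satisfies
\[
T(\G/H)=E^{hH},\qquad E_*^\vee T(\Omega)=\Map(\Omega,E_*),
\]
with $\G$ acting on functions by conjugation. For $U\leq H$ and any $Z$ we
have $(E^{hU}\wedge Z)^{h(H/U)}\simeq E^{hH}\wedge Z$. If $U$ acts
trivially on $\Omega$, then
$T(\Omega)\simeq(E^{hU}\wedge\Omega_+)^{h(\G/U)}$. Collapsing $\Omega$ to
a point defines the trace $\tr\colon T(\Omega)\to L_{K(n)}S^0$, which
induces summation over $\Omega$ on~$E_*^\vee$. For $G$ finite, $E^{hG}$ is
the colimit of the $E^{hU_iG}$, where the $U_i$ are any decreasing open
normal subgroups with trivial intersection.

\subsection{Power operations}\label{A:power}

Rezk~\cite{Re1} constructs a monad $\bT$ on $E_0$-modules which acts
naturally on $\pi_0$ of a $K(n)$-local \Einf{} $E$-algebra. If $M$ is a
free $E$-module on finitely many even generators, then so is each of its
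localised extended powers over~$E$, and $\pi_0$ of the free $K(n)$-local
\Einf{} $E$-algebra on $M$ is the $\fm$-adic completion of the free
$\bT$-algebra on~$\pi_0M$.

For an algebraically closed field $\Bbbk\supseteq\F_q$, let $E(\Bbbk)$ be
the Morava $E$-theory of the same formal group over~$\Bbbk$. The group
$\bS$ acts on it by \Einf{} automorphisms, compatibly with
$E\to E(\Bbbk)$. The action is faithful on homotopy groups and trivial on
the residue field. The \emph{cofreeness theorem}
(\cite[theorem~3.4]{BSY}, see also~\cite{Re2}) says that for a
$\bT$-algebra $C$, reduction modulo $\fm$ is a bijection from
$\bT$-algebra homomorphisms $C\to\pi_0E(\Bbbk)$ to $E_0$-algebra
homomorphisms $C\to\Bbbk$. By \cite[theorem~D]{BSY}, every non-zero
$K(n)$-local \Einf{} ring spectrum has an \Einf{} morphism to
some~$E(\Bbbk)$.

\subsection{Topological modular forms at the prime~$2$}\label{A:tmf}

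(a) The ring $\MU_*(\tmf)$ carries a Weierstrass curve with coefficients
$a_i\in\MU_{2i}(\tmf)$, whose formal group law is strictly isomorphic to
the one coming from~$\MU_*$. Rationally, its invariants $c_4,c_6$ are the
Hurewicz images of the modular forms with those names
\cite[section~5]{M1}.

\smallskip
(b) The free $K(1)$-local \Einf{} $\KO$-algebra on one generator of
degree~$0$, and hence also that on two, is a countably infinite wedge of
copies of~$\KO$. So is the spectrum $L_{K(1)}\tmf$, and
$\pi_0L_{K(1)}\tmf=\Z[j^{-1}]^\wedge_2$ where $j^{-1}=\Delta/c_4^3$;
see~\cite{Ho,La}.

\smallskip
(c) For $n=2$ use the formal group of the curve $y^2+y=x^3$ over~$\F_4$.
The automorphism group $G_{24}\leq\bS$ of this curve has order~$24$, and
$L_{K(2)}\tmf\simeq E^{hG_{48}}$ where
$G_{48}=G_{24}\rtimes\mathrm{Gal}(\F_4/\F_2)$; see~\cite{Beh}. Every
maximal finite subgroup of $\bS$ is conjugate to $G_{24}$, and
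$\bS=\Pi\rtimes G_{24}$ for an open normal pro-$2$ subgroup~$\Pi$; see
\cite[sections~1.1, 2.4 and~2.5]{Bea}, where $\Pi$ is called~$K$.

\end{document}
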